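# A necessary and sufficient moment condition for heat kernel estimates in random conductance models with stable-like jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the random walk with jump rates $w_{xy}|x-y|^{-d-\alpha}$, where $\alpha\in(0,2)$ and the weights $w_{xy}\ge0$ are independent. Chen, Kumagai and Wang proved quenched two-sided stable-like heat kernel estimates for large times $t\ge|x-y|^{\theta\alpha}$, for some $\theta<1$. They assumed $d>4-2\alpha$, high positive and negative moments, and a small probability of vanishing weights. For i.i.d. weights we find the necessary and sufficient condition for these estimates, for every $d$, $\alpha$ and $\theta\in(0,1)$. Sufficiency extends to weights that are not identically distributed.

## 1. Introduction

Let $\mathbb L=\mathbb Z_+^{d_1}\times\mathbb Z^{d_2}$ with $d=d_1+d_2\ge1$, and let $\alpha\in(0,2)$. Write $|x-y|$ for the graph distance and $B(x,r)$ for closed balls in $\mathbb L$. The proofs apply equally to the Euclidean distance.

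An *edge* is any unordered pair $e=\{a,b\}$ of distinct points. Put $j_e=j_{ab}=|a-b|^{-d-\alpha}$. Let $w_e\ge0$ be independent random weights with $\sum_b w_{ab}j_{ab}<\infty$ a.s. for all $a$. Let $p_t(x,y)$ be the minimal transition function of the variable speed walk, which jumps from $a$ to $b$ at rate $w_{ab}j_{ab}$.

For $\theta\in(0,1)$, we say that **HK($\theta$)** holds if there are a deterministic $C$ and a.s. finite random variables $R_x$ such that, a.s.,
$$
C^{-1}\Big(t^{-d/\alpha}\wedge\frac t{|x-y|^{d+\alpha}}\Big)\le p_t(x,y)\le C\Big(t^{-d/\alpha}\wedge\frac t{|x-y|^{d+\alpha}}\Big)\tag{1}
$$
for all $x,y\in\mathbb L$ and $t\ge(|x-y|\vee R_x)^{\theta\alpha}$.

### Previous results

For weights bounded above and away from zero, estimates of the form (1) go back to Bass and Levin [BL]. For degenerate weights, the best result I know is due to Chen, Kumagai and Wang [CKW1, Theorem 1.1, arXiv version], building on [CKW2]. With $\theta_0=\alpha/(2d+\alpha)$, it gives HK($\theta$) for some unspecified $\theta<1$ if
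$$
d>4-2\alpha,\qquad \sup_e\mathbb P(w_e=0)<2^{-4},\qquad \sup_e\mathbb E\big[w_e^p+w_e^{-q}1_{\{w_e>0\}}\big]<\infty
$$
for integers
$$
p>\max\Big\{\frac{d+1+\theta_0}{d\theta_0},\frac{d+1}{2\theta_0(2-\alpha)}\Big\},\qquad q>\frac{d+1+\theta_0}{d\theta_0}.
$$
Later work on long-range conductances treats quantitative homogenization [CCKW], the critical index $\alpha=2$ [BRD], and on-diagonal bounds in the diffusive regime [ACSY]. To my knowledge, the conditions above for (1) have not been improved.

### New results

Put
$$
\sigma=\min\{\alpha,d\},\qquad m_\theta=\frac{d(1+1/\theta)}{d+\sigma},\qquad m_*=\frac{2d}{d+\sigma}=\max\Big\{1,\frac{2d}{d+\alpha}\Big\}.
$$
Then $m_\theta\downarrow m_*$ as $\theta\uparrow1$, and $m_*<2$. For a random variable $W\ge0$, consider the condition
$$
(\mathrm M_\theta)\qquad
\begin{cases}\mathbb E\,W^{m_\theta}<\infty&\text{if }d\ne\alpha,\\ \mathbb E\,(W\log_+W)^{m_\theta}<\infty&\text{if }d=\alpha=1.\end{cases}
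$$

**Theorem 1.** Let $d\ge1$, $\alpha\in(0,2)$ and $\theta\in(0,1)$. Let the weights be i.i.d. with the law of $W$. Then HK($\theta$) holds if and only if $\mathbb P(W>0)>0$ and $(\mathrm M_\theta)$ holds. Otherwise the estimate a.s. fails at every $x$, even if $C$ is allowed to be random.

So for i.i.d. weights that are not identically zero, the conclusion of [CKW1, Theorem 1.1] holds exactly when $\mathbb EW^m<\infty$ for some $m>m_*$.

Sufficiency is a special case of the next theorem.

**Theorem 2.** Let the weights be independent. Suppose there are $\kappa>0$ and a random variable $W\ge0$ such that
$$
\mathbb P(w_e\ge\kappa)\ge\kappa,\qquad \mathbb P(w_e>s)\le\mathbb P(W>s)\qquad\text{for all }e\text{ and }s.\tag{2}
$$

(a) If $(\mathrm M_\theta)$ holds, then HK($\theta$) holds.

(b) Suppose $\mathbb EW^m<\infty$ for some $m>m_*$. Then there are deterministic $C,\chi$ and a.s. finite $T_x$ such that the lower bound in (1) holds for all $t\ge T_x\vee\log^\chi(2+|x-y|)$. If $W$ is bounded, the upper bound also holds in this range.

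If $\sup_e\mathbb Ew_e^m<\infty$, the weights are dominated by a variable $W$ with all moments of order below $m$. The hypotheses of [CKW1] imply the first condition in (2), and they force $p>2$. Hence Theorem 2 contains [CKW1, Theorem 1.1]. It removes the restriction on the dimension, the negative moments and the threshold $2^{-4}$, and it makes $\theta$ explicit.

For example, when $d=3$ and $\alpha=1$, [CKW1] requires $p\ge15$ and $q\ge10$. Here any moment of order greater than $3/2$ suffices, and $3/2$ cannot be lowered.

### Method

Two ingredients replace the pointwise conditions of [CKW1]. Section 3 proves an exit time estimate from an $\ell^q$ bound on the energy density of a cutoff function. Section 6 switches on the heavy long edges at independent random times and controls the growth of the heat kernel by martingale estimates.

We also use Nash's method [N], the averaging over non-degenerate edges from [CKW1], and Meyer's decomposition as in [BGK]. Collapsing clusters of large conductances is in the spirit of [BD].

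## 2. Preliminaries

Constants $c,C,\varepsilon$ are positive and deterministic, and may change from line to line. In almost sure statements, the meaning of "large" may depend on the environment and on the base point $x$. *Dyadic* means belonging to $\{1,2,4,\dots\}$.

For $r\ge2$ put
$$
g(r)=\begin{cases}1,&d>\alpha,\\ \log r,&d=\alpha,\\ r^{\alpha-d},&d<\alpha,\end{cases}
\qquad \Lambda(r)=\frac{r^{d+\alpha}}{g(r)},\qquad d_\theta=d(1+1/\theta).
$$
Let $r(W)$ be the least dyadic $r\ge2$ with $\Lambda(r)\ge W$. For large $W$, it is comparable to $W^{1/(d+\sigma)}$ if $d\neq\alpha$, and to $(W\log W)^{1/2}$ if $d=\alpha$. Also, $(\mathrm M_\theta)$ is unchanged when $W$ is multiplied by a positive constant. Hence, for every $A>0$,
$$
(\mathrm M_\theta)\iff \mathbb E\,r(W)^{d_\theta}<\infty\iff\sum_{r\ge 2\text{ dyadic}}r^{d_\theta}\,\mathbb P(W>A\Lambda(r))<\infty.\tag{3}
$$

For a weight configuration $v$, let $P^v_z$ be the law of the walk started at $z$, and put
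$$
\mathcal E(f,f')=\sum_{\{a,b\}}v_{ab}j_{ab}(f(a)-f(b))(f'(a)-f'(b)),\qquad\mathcal E(f)=\mathcal E(f,f).
$$
For finite $D$, let $\tau_D$ be the exit time and $p^{v,D}_t$ the kernel killed outside $D$, extended by zero. We omit $v$ when $v=w$. Clearly
$$
p_t^D(x,y)\le p_t(x,y)\le p^D_t(x,y)+P_x(\tau_D\le t).\tag{4}
$$

Let $p$ be a kernel killed outside $D$, with generator $L$. Let $p'$ be obtained by increasing the jump rates within $D$ by a symmetric matrix $J\ge0$. Its generator is $L+J-\operatorname{diag}(J\mathbf 1)$. Duhamel's formula gives the entrywise matrix inequalities
$$
p'_t\le p_t+\int_0^tp_sJp'_{t-s}\,ds,\tag{5}
$$
$$
p'_t\ge e^{-t\|J\mathbf 1\|_\infty}e^{t(L+J)}\ge e^{-t\|J\mathbf 1\|_\infty}\Big(p_t+\int_0^tp_sJp_{t-s}\,ds\Big).\tag{6}
$$

**Until the end of Section 6 we assume (2) and $\mathbb EW^m<\infty$ for some $m>m_*$.** Fix $K\ge\kappa$ with $\mathbb P(W>K)\le1/2$. If $W$ is bounded, choose $K$ so that $W\le K$ a.s.

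For dyadic $\ell$, let
$$
S(a,\ell)=\{b:\ \ell/2<|a-b|\le\ell,\ w_{ab}\ge\kappa\}.
$$
By Chernoff's bound, there is $c_0>0$ with $\mathbb P(|S(a,\ell)|<c_0\ell^d)\le e^{-c\ell^d}$. Let $\rho(z)$ be the least dyadic $\ell_0$ such that $|S(a,\ell)|\ge c_0\ell^d$ for all dyadic $\ell\ge\ell_0$ and all $a\in B(z,\ell)$. A union bound and Borel–Cantelli give
$$
\sup_z\mathbb P(\rho(z)>s)\le Ce^{-cs},\qquad \max_{B(x,N)}\rho=O(\log N)\quad\text{a.s.}\tag{7}
$$

The next lemma is deterministic. It holds for any configuration $w$ and its function $\rho$.

**Lemma 3.** Let $v\ge\frac12(w\wedge\kappa)$, let $D$ be finite, and let $a,b\in D$.

(i) If $\rho\le\ell_0$ on $D$, then $p_s^{v,D}(a,b)\le Cs^{-d/\alpha}$ for $s\ge\ell_0^2$.

(ii) For $r\ge2$, we have $\int_0^{4r^\alpha}p^{v,D}_s(a,b)\,ds\le C\rho(a)^\alpha g(r)$.

*Proof.* (i) Let $f\ge0$ be supported in $D$, and let $\ell\ge\ell_0$ be dyadic. For $z\in D$, let $\bar f(z)$ be the average of $f$ over $S(z,\ell)$. Jensen's inequality gives $\sum_D(f-\bar f)^2\le C\ell^\alpha\mathcal E(f)$. Also $\max_D\bar f\le C\ell^{-d}\|f\|_1$ and $\sum_D\bar f\le C\|f\|_1$. Hence, for all real $\ell\ge\ell_0$,
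$$
\|f\|_2^2\le C_0\ell^\alpha\mathcal E(f)+C_0\ell^{-d}\|f\|_1^2.
$$
Let $\psi(s)=\|p_s^{v,D}(a,\cdot)\|_2^2$. Taking $\ell=\ell_0\vee(2C_0/\psi)^{1/d}$ yields
$$
\psi'\le-c\,\psi\min\{\ell_0^{-\alpha},\psi^{\alpha/d}\}.
$$
If $\psi(s/2)\ge\ell_0^{-d}$, integrate over $[0,s/2]$. Otherwise integrate over $[s/2,s]$. In either case
$$
\psi(s)\le e^{-cs/\ell_0^\alpha}+Cs^{-d/\alpha}.
$$
By Cauchy–Schwarz the same bound holds for $p^{v,D}_{2s}(a,b)$. Since $s/\ell_0^\alpha\ge s^{1-\alpha/2}$ for $s\ge\ell_0^2$, part (i) follows.

(ii) Put $\ell_i=2^i\rho(a)$. Let $Y_0=a$ and, given $Y_i$, choose $Y_{i+1}$ uniformly in $S(Y_i,\ell_i)$. Inductively $Y_i\in B(a,\ell_i)$, so this set has at least $c_0\ell_i^d$ points. In particular, for $i\ge1$ every atom of the law of $Y_i$ is at most $C\ell_i^{-d}$.

Let $\mathcal E_i$ be the part of $\mathcal E$ coming from edges with length in $(\ell_i/2,\ell_i]$. Then
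$$
E\big(f(Y_{i+1})-f(Y_i)\big)^2\le\begin{cases}C\rho(a)^\alpha\mathcal E_0(f),&i=0,\\ C\ell_i^{\alpha-d}\mathcal E_i(f),&i\ge1.\end{cases}
$$
Let $n\ge1$ be minimal with $\ell_n\ge r$. Telescope from $Y_0$ to $Y_n$, and use Cauchy–Schwarz with $\sum_i\mathcal E_i\le\mathcal E$. This gives
$$
f(a)^2\le C(\rho(a)^\alpha+g(r))\mathcal E(f)+Cr^{-d}\|f\|_2^2\le C\rho(a)^\alpha g(r)\big[\mathcal E(f)+r^{-\alpha}\|f\|_2^2\big].
$$
For $f=\int_0^\infty e^{-s/r^\alpha}p_s^{v,D}(\cdot,a)\,ds$, the bracket equals $f(a)$. So $f(a)\le C\rho(a)^\alpha g(r)$. The strong Markov property gives $f(b)\le f(a)$, which proves (ii). ∎

## 3. Exit times

Call $v$ *admissible* if $\frac12(w\wedge\kappa)\le v\le w+K$. Put
$$
c_{ab}=(w_{ab}+K)j_{ab},\qquad\Gamma f(a)=\sum_bc_{ab}(f(a)-f(b))^2.
$$

**Lemma 4.** There are $q>\max\{1,d/\alpha\}$ and $C,\varepsilon>0$ with the following property. Let $z_0\in\mathbb L$, $N\ge2$ and $D=B(z_0,4N)$. With probability at least $1-CN^{-\varepsilon}$, there is $\phi:\mathbb L\to[0,1]$ such that $\phi=1$ on $B(z_0,N)$, $\phi=0$ off $D$, and
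$$
\|\Gamma\phi\|_{\ell^q(D)}\le CN^{d/q-\alpha}.
$$

*Proof.* The inequality $m>m_*$ is equivalent to $(d+\alpha)m-d>\max\{d,\alpha\}$. Choose $q$ so that $\alpha q$ lies strictly between these two numbers, and put $\mu=m\wedge q$. Since $q>1$, we can choose $\beta$ with
$$
\alpha q<\beta<\min\{2q,\ (d+\alpha)\mu-d\}.
$$
Then $\beta>d$, and
$$
\sup_a\sum_b|a-b|^\beta\,\mathbb Ec_{ab}^\mu<\infty.\tag{8}
$$

By (8), we can fix $K_1$ with $\sum_b|a-b|^\beta\,\mathbb P(c_{ab}>K_1)\le\frac12$ for all $a$. Call $e$ *strong* if $c_e>K_1$. Let $\Delta(a)$ be the supremum of the distances from $a$ to points of its cluster of strong edges. The total length of a path with $n$ edges is at most $n$ times the product of its edge lengths. Summing over self-avoiding paths therefore gives
$$
\mathbb E\Delta(a)^\beta\le\sum_{n\ge1}n^\beta2^{-n}\le C.\tag{9}
$$

Choose one representative in each cluster, and let $\pi(a)$ represent the cluster of $a$. Define
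$$
\phi_0(a)=1\wedge(3-|a-z_0|/N)_+,\qquad\phi=\phi_0\circ\pi,\qquad\psi=|\phi-\phi_0|.
$$
Then $\psi\le1\wedge(\Delta/N)$. Put
$$
\bar c=c\wedge K_1,\qquad Y_{ab}=N^\alpha\bar c_{ab}\Big(1\wedge\frac{|a-b|}N\Big)^2,\qquad \Xi(a)=\sum_bY_{ab}.
$$
Since $\phi$ is constant across strong edges,
$$
\Gamma\phi(a)\le3N^{-\alpha}\Xi(a)+3\sum_b\bar c_{ab}\big(\psi(a)^2+\psi(b)^2\big).\tag{10}
$$

We claim that each of the following events has probability at least $1-CN^{-\varepsilon}$:

1. $\max_D\Delta\le N$;
2. $\sum_D\psi^{2q}\le N^{d-\alpha q}(\log N)^{-2q}$;
3. $\max_{a\in D}\sum_b\bar c_{ab}\le\log^2N$;
4. $\sum_D\Xi^q\le CN^d$.

For the first two, use (9), the bound $\psi^{2q}\le(\Delta/N)^\beta$, and Markov's inequality. For the third, independence gives
$$
\mathbb E\exp\Big(\sum_b\bar c_{ab}/K_1\Big)\le\exp\Big(2\sum_b\mathbb Ec_{ab}/K_1\Big)\le C.
$$

For the fourth, $\alpha<2$ gives $\sum_b\mathbb EY_{ab}\le C$, and (8) gives $\sum_b\mathbb EY_{ab}^q\le CN^{\alpha q-\beta}$. If $q>2$, Hölder's inequality then gives $\sum_b\mathbb EY_{ab}^2\le CN^{-\varepsilon}$. The inequalities of von Bahr–Esseen (for $q\le2$) and Rosenthal (for $q>2$) yield
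$$
\mathbb E|\Xi(a)-\mathbb E\Xi(a)|^q\le C\sum_b\mathbb EY_{ab}^q+C1_{\{q>2\}}\Big(\sum_b\mathbb EY_{ab}^2\Big)^{q/2}\le CN^{-\varepsilon}.
$$
Summing over $a\in D$ and applying Markov's inequality proves the claim.

On the first event, $\phi=1$ on $B(z_0,N)$, and both $\phi$ and $\psi$ vanish off $D$. On the third event, Schur's test then bounds the $\ell^q(D)$ norm of the last term of (10) by $6\log^2N\,\|\psi^2\|_q$. The second and fourth events complete the proof. ∎

**Proposition 5.** There are $\delta\in(0,\frac12)$ and $C$ such that the following holds a.s., for every $x$ and $A\ge1$. For all large $N$, all $z\in B(x,AN)$, all admissible $v$ and all $t>0$,
$$
P^v_z(\tau_{B(z,N)}\le t)\le CN^{-\alpha\delta}\big(t^\delta+\log^2N\big).\tag{11}
$$
Only the threshold for $N$ depends on $A$. In particular, the walk does not explode.

*Proof.* We may take $A$ to be an integer. For each dyadic $N'$, cover $B(x,10AN')$ by a bounded number of balls $B(z_0,N')$. By Borel–Cantelli, Lemma 4 supplies a cutoff for each of these balls once $N'$ is large.

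Given $N$ and $z$, choose a dyadic $N'\in(N/10,N/5]$ and a covering ball containing $z$. Let $\phi$ be its cutoff and $D=B(z_0,4N')$. Then $\phi(z)=1$ and $D\subset B(z,N)$.

Put $u_s=p^{v,D}_s(z,\cdot)$. For real numbers $U\ge V\ge0$, concavity gives
$$
U-V\le qU^{1-1/q}(U^{1/q}-V^{1/q}).
$$
Apply this on each edge. Then use Cauchy–Schwarz, Hölder and $\|u_s\|_1\le1$ to get
$$
\mathcal E(u_s,\phi)^2\le q\,\mathcal E(u_s,u_s^{1/q})\sum_au_s(a)^{1-1/q}\Gamma\phi(a)\le q\,\mathcal E(u_s,u_s^{1/q})\,\|\Gamma\phi\|_{\ell^q(D)}.
$$
Moreover,
$$
\frac d{ds}\sum_a u_s(a)^{1+1/q}=-(1+1/q)\,\mathcal E(u_s,u_s^{1/q}).
$$
So the integral of $\mathcal E(u,u^{1/q})$ over $[s,2s]$ is at most $\|u_s\|_\infty^{1/q}$.

Put $\delta=\frac12(1-\frac d{\alpha q})$ and $s_k=2^{-k}t$. Cauchy–Schwarz on each interval $[s_k,2s_k]$ gives
$$
P_z^v(\tau_D\le t)\le1-\sum_a u_t(a)\phi(a)=\int_0^t\mathcal E(u_s,\phi)\,ds\le CN^{-\alpha\delta}\sum_{k\ge1}\big(s_k\|u_{s_k}\|_\infty^{1/q}\big)^{1/2}.
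$$
By (7) and Lemma 3(i), each term with $s_k\ge\log^4N$ is at most $Cs_k^\delta$. The other terms sum to at most $C\log^2N$, since $u_s\le1$. ∎

Apply (4) with $D=B(x,t^M)$ for a large constant $M$. Then (7), Lemma 3(i) and (11) show that, a.s.,
$$
\sup_yp_t(x,y)\le Ct^{-d/\alpha}\qquad\text{for all large }t.\tag{12}
$$
From now on put $\chi=1+2/\delta$, so that $\chi>5$.

## 4. The lower bound

For an integer $N$, put $n=\lceil\log^2N\rceil$. Almost surely, for all large $N$, any two $n$-element sets $S,S'\subset B(x,N)$ satisfy
$$
\#\{(a,b)\in S\times S':\ a\ne b,\ w_{ab}\ge\kappa\}\ge\kappa n^2/8.\tag{13}
$$
Indeed, $S$ and $S'$ are joined by at least $n(n-1)/2$ distinct edges. By Chernoff's bound, the probability that (13) fails for some pair of sets is at most $(CN^d)^{2n}e^{-cn^2}$. This is summable in $N$.

Let $t$ be large, with $t\ge\log^\chi(2+|x-y|)$. Put
$$
N=\big\lceil A(t^{1/\alpha}\vee|x-y|)\big\rceil,\qquad D=B(x,N),
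$$
where $A\ge2$ is a constant chosen below. Note that $\log N\le Ct^{1/5}$. For distinct $a,b\in D$, set
$$
J_{ab}=\tfrac\kappa2(2N)^{-d-\alpha}1_{\{w_{ab}\ge\kappa\}}.
$$
Subtracting $J$ from the jump rates gives an admissible configuration $v$. Also $t\|J\mathbf 1\|_\infty\le C$.

Let $z\in\{x,y\}$ and $s\in[t/4,3t/4]$. Since $B(z,N/2)\subset D$, estimate (11) shows that $p_s^{v,D}(z,\cdot)$ has mass at least $1/2$, provided $A$ is fixed large enough. By Lemma 3(i), its entries are at most $Ct^{-d/\alpha}$. This is at most $1/(2n)$ for large $t$, because $d/\alpha>1/2$.

A probability vector with entries at most $1/n$ is a convex combination of uniform distributions on $n$-element sets, since these are the extreme points of the set of such vectors. So (13) gives
$$
\sum_{a,b}p_s^{v,D}(x,a)\,J_{ab}\,p^{v,D}_{t-s}(b,y)\ge cN^{-d-\alpha},\qquad s\in[t/4,3t/4].
$$
By (4) and (6), $p_t(x,y)\ge ctN^{-d-\alpha}$. This proves the lower bound in Theorem 2(b), and hence also in Theorem 2(a).

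## 5. The upper bound when long edges have bounded weights

Fix $x$. By (11), there is a constant $M\ge2$ such that, a.s., the ball $D_R=B(x,R^M)$ satisfies
$$
P_x(\tau_{D_R}\le4R^\alpha)\le R^{-d-\alpha}\qquad\text{for all large }R.\tag{14}
$$
Fix an integer $n_0\ge(1+d/\alpha)/\delta$ and put $\ell=R/(6n_0)$. Let $\mathcal I_R$ be the finite set of edges that have length greater than $\ell$, both ends in $D_R$, and at least one end in $B(x,4R)$.

**Lemma 6.** Almost surely, the following holds for all large $R$. If $v$ is admissible and $v\le K$ on $\mathcal I_R$, then
$$
p_t^{v,D_R}(x,y)\le CtR^{-d-\alpha}
$$
whenever $R\le|x-y|\le2R$ and $\log^\chi R\le t\le4R^\alpha$.

*Proof.* Let $\hat p$ be the symmetric kernel of the walk killed when it leaves $D_R$ or jumps along an edge of $\mathcal I_R$. Decomposing at the first jump along $\mathcal I_R$ gives
$$
p_t^{v,D_R}=\hat p_t+\int_0^t\hat p_sJp^{v,D_R}_{t-s}\,ds,\qquad J_e=v_ej_e1_{\{e\in\mathcal I_R\}}.
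$$
Each entry of the integral is at most $Kt\ell^{-d-\alpha}$.

Every point is at distance at least $R/2$ from $x$ or from $y$. So the semigroup property, (7) and Lemma 3(i) give
$$
\hat p_t(x,y)\le Ct^{-d/\alpha}\sum_{z\in\{x,y\}}\ \sum_{a:\,|a-z|\ge R/2}\hat p_{t/2}(z,a).
$$

Divide a path from $z$ into stages, each ending when the path leaves the ball of radius $\ell$ about the starting point of that stage. Inside $B(x,4R)$, a surviving path moves by at most $2\ell$ per stage. To reach distance $R/2$ by time $t/2$, it must therefore complete $n_0$ stages. Each of these starts in $B(x,3R)$ and lasts at most $t$.

By (11) and the strong Markov property, this has probability at most
$$
C(t/R^\alpha)^{n_0\delta}\le C(t/R^\alpha)^{1+d/\alpha}.
$$
Hence $\hat p_t(x,y)\le CtR^{-d-\alpha}$. ∎

If $W$ is bounded, Lemma 6 applies with $v=w$. Together with (4), (12) and (14), this completes the proof of Theorem 2(b).

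## 6. The upper bound under $(\mathrm M_\theta)$

Assume $(\mathrm M_\theta)$. By (12), it remains to treat large $t$ with $|x-y|^{\theta\alpha}\le t\le|x-y|^\alpha$. For dyadic $r$ and $R$ with $r\le R\le(2r)^{1/\theta}$, put
$$
T=r^\alpha,\qquad\eta=TR^{-d-\alpha},\qquad D=D_R,\qquad\mathcal I=\mathcal I_R.
$$
By (4) and (14), it suffices to prove that a.s., for all large $r$ and all such $R$,
$$
p_t^D(x,y)\le C\eta\qquad\text{for }t\in[T,4T]\text{ and }R\le|x-y|\le2R.\tag{15}
$$
Throughout this section $y$ and $t$ lie in these ranges, and all kernels are killed outside $D$.

### Step 1. Switching on the heavy edges

Let $U_e$ be i.i.d. uniform on $[0,1]$ and independent of $w$. For $u\in[0,1]$ define
$$
w^u_e=\begin{cases}K+w_e1_{\{w_e>K,\ U_e\le u\}},&e\in\mathcal I,\\ w_e,&e\notin\mathcal I.\end{cases}
$$
Let $p^u$ be the kernel of $w^u$.

Lemma 6 applies to $w^0$. Also $0\le w^1-w\le K1_{\mathcal I}$, so (6) applies to $w$ and $w^1$ with $t\|J\mathbf 1\|_\infty\le Ct\ell^{-\alpha}\le C$. Hence, a.s. for large $r$,
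$$
p^0_t(x,y)\le C\eta,\qquad p_t^D(x,y)\le Cp_t^1(x,y).\tag{16}
$$

Let $(\mathcal F_u)$ be the filtration generated by $(w^u)$. If $e\in\mathcal I$ and $w_e>K$, we say that $e$ *switches* at time $U_e$ with mark $w_e$. By independence, an edge that has not yet switched does so at time $u$, with mark in $d\zeta$, at rate
$$
\frac{1_{\{\zeta>K\}}\,\mathbb P(w_e\in d\zeta)}{1-u\,\mathbb P(w_e>K)}\le2\,\mathbb P(w_e\in d\zeta).
$$
For a predictable function $F(u,e,\zeta)\ge0$, write $\Sigma F$ for the sum of $F(U_e,e,w_e)$ over all switches, and put
$$
\langle F\rangle_u=\sum_{e\in\mathcal I}\int F(u,e,\zeta)\,\mathbb P(w_e\in d\zeta).
$$
For bounded $F$, the compensation formula and the exponential supermartingale of a marked point process give
$$
\mathbb E\,\Sigma F\le2\,\mathbb E\int_0^1\langle F\rangle_u\,du,\qquad
\mathbb E\exp\Big(\Sigma F-2\int_0^1\langle e^F-1\rangle_u\,du\Big)\le1.\tag{17}
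$$

Given $(u,e,\zeta)$, let $p$ now denote the kernel of $w^{u-}$. Let $p'$ be the kernel obtained by adding $\zeta$ to the weight of $e$. Put $\gamma=\zeta j_e$, and define the predictable function
$$
\xi_{y,t}(u,e,\zeta)=\frac\gamma\eta\sum_{(a,b)}\int_0^tp_s(x,a)\,p'_{t-s}(b,y)\,ds.\tag{18}
$$
Here and below, $\sum_{(a,b)}$ runs over the two orientations of $e$. Applying (5) at each switch gives
$$
p^1_t(x,y)\le p_t^0(x,y)+\eta\,\Sigma\xi_{y,t}.\tag{19}
$$

Let $\rho^0$ be the function $\rho$ of the configuration $w^0$. It is $\mathcal F_0$-measurable, and $\rho^0\le\rho$ because $K\ge\kappa$. Put
$$
G=\{\rho^0\le\log^2R\text{ on }D\}\in\mathcal F_0.
$$
By (7), a.s. $G$ occurs for all large $R$.

On $G$, Lemma 3(i) bounds the kernel at time $s$ of every configuration $v\ge w^0$ by the deterministic non-increasing function
$$
h(s)=\begin{cases}1,&s<\log^4R,\\ 1\wedge Cs^{-d/\alpha},&s\ge\log^4R.\end{cases}
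$$
In particular this applies to $p$ and $p'$. For large $r$,
$$
h(T/2)\le Cr^{-d},\qquad H:=\int_0^{4T}h(s)\,ds\le Cr^{\alpha-\sigma}\log^4r.\tag{20}
$$
The pathwise estimates in the next two steps are made on $G$.

### Step 2. No single switch has a large effect

Let $\xi^*=\sup_{y,t}\xi_{y,t}$ and $p^*(a)=\sup_{s\ge T/2}p_s(x,a)$. Split the integral in (18) at $t/2$. By (20) and Lemma 3(ii), it is at most
$$
Cr^{-d}\int_0^{4T}p_s(x,a)\,ds+Cp^*(a)\,\rho^0(b)^\alpha g(r)\le Cr^{-d}g(r)f(a)Z_b,
$$
where
$$
f(a)=\frac{\int_0^{4T}p_s(x,a)\,ds}{\rho^0(x)^\alpha g(r)}+r^dp^*(a),\qquad Z_b=\rho^0(x)^\alpha+\rho^0(b)^\alpha.
$$

Fix exponents $1<\nu<m_\theta<\nu'$. We claim that
$$
f\le C,\qquad\sum_af(a)^\nu\le Cr^d.\tag{21}
$$
The first term of $f$ is bounded by Lemma 3(ii), and its sum over $a$ is at most $4r^\alpha/g(r)\le Cr^d$. The second term is bounded by (20).

For the $\ell^\nu$ norm of the second term we use Stein's maximal theorem [S, Chapters III–IV]. It states that every symmetric Markov semigroup $(Q_s)$ satisfies
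$$
\big\|\sup_{s>0}|Q_s\varphi|\big\|_\nu\le C_\nu\|\varphi\|_\nu\qquad(\nu>1),
$$
with $C_\nu$ depending only on $\nu$. Apply it to the walk on $D$ with jumps out of $D$ suppressed, whose semigroup dominates the killed one. We obtain
$$
\|p^*\|_\nu^\nu\le C\|p_{T/2}(x,\cdot)\|_\nu^\nu\le Cr^{-d(\nu-1)},
$$
which proves (21).

Each orientation $(a,b)$ of an edge of $\mathcal I$ satisfies $|a-b|\ge c(R+|b-x|)$. If $|b-x|\le8R$, this holds because $|a-b|>\ell$. Otherwise it holds because $a\in B(x,4R)$. With $\omega_b=(1+|b-x|/R)^{-d-\alpha}$, it follows that
$$
\xi^*\le C\frac\zeta{\Lambda(r)}\sum_{(a,b)}f(a)\,\omega_bZ_b.
$$
Let $\Psi(s)=\min\{s^\nu,s^{\nu'}\}$. Since $f\le C$, $\omega_b\le1$ and $Z_b\ge1$, we get
$$
1_{\{\xi^*>1\}}\le\Psi(\xi^*)\le C\,\Psi\big(\zeta/\Lambda(r)\big)\sum_{(a,b)}f(a)^\nu\,\omega_bZ_b^{\nu'}.
$$

Sum over edges and use the pathwise bound (21). By (7), $\mathbb E\sum_b\omega_bZ_b^{\nu'}\le CR^d$. Since $\Psi$ is increasing, (2) and the first inequality in (17) give
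$$
\mathbb P\big(G\cap\{\text{some switch has }\xi^*>1\}\big)\le Cr^dR^d\,\mathbb E\Psi\big(W/\Lambda(r)\big).\tag{22}
$$

The sum of the right side over dyadic $r$ and $R\le(2r)^{1/\theta}$ is at most
$$
C\,\mathbb E\sum_rr^{d_\theta}\,\Psi\Big(\frac{\Lambda(r(W))}{\Lambda(r)}\Big)\le C\,\mathbb E\,r(W)^{d_\theta}.
$$
To see the last inequality, note that $\Lambda(2r)/\Lambda(r)\to2^{d+\sigma}$ and $\nu(d+\sigma)<d_\theta<\nu'(d+\sigma)$. So the terms decay geometrically on both sides of $r=r(W)$.

The expectation is finite by (3). By Borel–Cantelli, a.s. for all large $r$ and all $R$ in the range, every switch has $\xi^*\le1$.

### Step 3. The total effect of the switches is bounded

Fix $y$ and $t$, write $\xi=\xi_{y,t}$, and put $\mu=m_\theta\wedge2\in(1,2]$. By (5) and the bound $p'_s\le h(s)$,
$$
p'_s(b,y)\le p_s(b,y)+k_\gamma(s),\qquad k_\gamma=\min\{h,\ 2\gamma\,h*h\},
$$
where $*$ denotes convolution in time. Inserting these two terms into (18) gives $\xi\le\xi'+\xi''$.

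The first term satisfies $\xi'\le C\zeta A_e$, where
$$
A_e=\frac1T\sum_{(a,b)}\int_0^tp_s(x,a)\,p_{t-s}(b,y)\,ds.
$$
The kernels have mass at most one, so $\sum_eA_e\le4$. By (20), $A_e\le4h(T/2)H/T\le r^{-1}$ for large $r$. Hence
$$
\langle\xi'\rangle_u\le C,\qquad\langle(\xi')^\mu\rangle_u\le Cr^{1-\mu}.\tag{23}
$$

The second term is
$$
\xi''=\frac\gamma\eta\sum_{(a,b)}\int_0^tp_s(x,a)\,k_\gamma(t-s)\,ds.
$$
It is increasing in $\zeta$, so to bound $\langle\xi''\rangle_u$ we may replace the law of each $w_e$ by that of $W$. Also
$$
\gamma\int_0^{4T}k_\gamma(s)\,ds\le\min\{\gamma H,\,2\gamma^2H^2\}\le2(\gamma H)^\mu.
$$
For each fixed $z=b-a$, sum over $a$ using $\sum_ap_s(x,a)\le1$. Together with (20), this gives
$$
\langle\xi''\rangle_u\le\frac{CH^\mu}\eta\sum_{z\in\mathbb Z^d,\,|z|>\ell}|z|^{-\mu(d+\alpha)}
\le C\Big(\frac Rr\Big)^{d-(\mu-1)(d+\alpha)}r^{2d-\mu(d+\sigma)}\log^8r.\tag{24}
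$$

If $\mu=2$, the right side is at most $Cr^{-2\sigma}\log^8r$. If $\mu=m_\theta$, then $r^{2d-\mu(d+\sigma)}=r^{-d(1/\theta-1)}$. In that case $1\le R/r\le Cr^{1/\theta-1}$, and the exponent of $R/r$ is strictly less than $d$. So in both cases (24) is bounded by a negative power of $r$ for large $r$.

Put $\bar\xi=\xi\wedge1$. Then $\bar\xi^2\le2(\xi')^\mu+2\xi''$. By (23) and (24), there are $C_1,\varepsilon>0$ such that, on $G$ and for $r$ above a deterministic threshold,
$$
\langle\bar\xi\rangle_u\le C_1,\qquad\langle\bar\xi^2\rangle_u\le r^{-\varepsilon}\qquad\text{for all }u.
$$

Take $\lambda=\varepsilon\log r$ and $F=\lambda\bar\xi\,1_G$. For $s\in[0,1]$ we have $e^{\lambda s}-1\le\lambda s+e^\lambda s^2$. Hence $\langle e^F-1\rangle_u\le C_1\lambda+1$. The second inequality in (17) gives, for every $C_2>0$,
$$
\mathbb P\big(G\cap\{\Sigma\bar\xi>2C_1+C_2\}\big)\le e^2r^{-\varepsilon C_2}.\tag{25}
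$$

### Step 4. Conclusion

Restrict $t$ to a grid of mesh $\eta T$ in $[T,4T]$. For given $r$, the number of triples $(R,y,t)$ is then at most a fixed power of $r$. Choose $C_2$ so large that (25) is summable over all these triples and all dyadic $r$.

By Borel–Cantelli and Step 2, a.s. for all large $r$ we have $\Sigma\xi_{y,t}\le2C_1+C_2$ for every such triple. Then (16) and (19) give (15) on the grid.

The spectral theorem gives $|\partial_tp^D_t(x,y)|\le1/t$, so (15) extends to all $t\in[T,4T]$. This statement does not involve the auxiliary variables $U_e$. Theorem 2(a) is proved. ∎

## 7. Necessity

Now let the weights be i.i.d. with the law of $W$, with no moment assumption. Suppose that, for some $x$, with positive probability (1) holds for all $y$ and all $t\ge(|x-y|\vee R_x)^{\theta\alpha}$, with finite random $C$ and $R_x$. Then it holds with deterministic $C$ and $R_x$ on an event $\Omega_0$ of positive probability.

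Clearly $\mathbb P(W>0)>0$. We must prove $(\mathrm M_\theta)$. Write $u_t=p_t(x,\cdot)$.

### Step 1. The mean is finite

For killed kernels, the spectral theorem gives $\mathcal E(p_t^D(x,\cdot))\le t^{-1}p^D_t(x,x)$. By Fatou's lemma, $\mathcal E(u_t)\le t^{-1}u_t(x)$.

Take $t=r^\alpha$ and a sufficiently large constant $A$. Since $\theta<1$, on $\Omega_0$ and for large $r$ we have
$$
u_t(a)-u_t(b)\ge cr^{-d}\qquad\text{whenever }|a-x|\le r\text{ and }Ar<|b-x|\le2Ar.
$$
Summing over these pairs gives
$$
c\,r^{-3d-\alpha}\sum_{a,b} w_{ab}\le\mathcal E(u_t)\le Cr^{-d-\alpha}.
$$
There are at least $cr^{2d}$ such pairs, so on $\Omega_0$ the average of their weights stays bounded. If $\mathbb EW=\infty$, this average would tend to infinity in probability. Hence $\mathbb EW<\infty$.

### Step 2. A bound on individual weights

For $r\ge2$ there is $\varphi:\mathbb Z^d\to[0,1]$, supported in $\{|z|\le r\}$, with $\varphi(0)=1$ and
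$$
\sum_{\{z,z'\}}\frac{(\varphi(z)-\varphi(z'))^2}{|z-z'|^{d+\alpha}}+r^{-\alpha}\|\varphi\|_2^2\le\frac C{g(r)}.\tag{26}
$$
If $d>\alpha$, take $\varphi=1_{\{0\}}$. If $d<\alpha$, take $\varphi(z)=(1-|z|/r)_+$. If $d=\alpha=1$, take
$$
\varphi(z)=\Big(1-\frac{\log(1+|z|)}{\log(1+r)}\Big)_+.
$$
In the last case $\|\varphi\|_2^2\le Cr/\log^2r$, and the sum in (26) is at most
$$
\frac C{\log^2r}\sum_{|z|\le r}\sum_{k\ge1}\frac1{k^2}\log^2\Big(1+\frac k{1+|z|}\Big)\le\frac C{\log^2r}\sum_{|z|\le r}\frac1{1+|z|}\le\frac C{\log r}.
$$

Let $r\ge r_0$ be dyadic, where $r_0$ is a large constant. Put $R=r^{1/\theta}$, $T=r^\alpha$ and
$$
E_r=\big\{\{a,b\}:\ |a-x|\le r,\ R/4<|b-x|\le R/2\big\}.
$$
These sets are disjoint, and $|E_r|\ge cr^{d_\theta}$.

Fix $e=\{a,b\}\in E_r$, and let $\phi=\varphi(\cdot-b)$ on $\mathbb L$. Then $\phi(b)=1$ and $\phi(a)=0$. Let $\mathcal E_e(\phi)$ be the energy of $\phi$ with the edge $e$ omitted.

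On $\Omega_0$ and for $t\in[T,2T]$, estimate (1) holds throughout $B(x,R)$. So $u_t\asymp TR^{-d-\alpha}$ on the support of $\phi$, while $u_t(a)\ge cr^{-d}$. The heat equation gives
$$
\frac d{dt}\sum_z\phi(z)^2\log u_t(z)=\sum_z\phi(z)^2\sum_{z'}w_{zz'}j_{zz'}\Big(\frac{u_t(z')}{u_t(z)}-1\Big),
$$
where $z$ ranges over the support of $\phi$.

Each edge $\{z,z'\}\ne e$ contributes at least $-w_{zz'}j_{zz'}(\phi(z)-\phi(z'))^2$. This follows from the arithmetic–geometric mean inequality if both ends lie in the support, and is immediate otherwise. The edge $e$ contributes
$$
w_ej_e\Big(\frac{u_t(a)}{u_t(b)}-1\Big)\ge c\,w_er^{-d-\alpha},
$$
because $u_t(a)/u_t(b)\ge c(R/r)^{d+\alpha}$ and $R/r$ is large.

Integrating over $[T,2T]$ yields
$$
cTw_er^{-d-\alpha}\le T\mathcal E_e(\phi)+C\|\phi\|_2^2.
$$
By (26), there is a constant $C_3$ such that, on $\Omega_0$, for all dyadic $r\ge r_0$ and all $e\in E_r$,
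$$
w_e\le C_3\Lambda(r)(1+V_e),\qquad\text{where }V_e=g(r)\,\mathcal E_e(\phi).\tag{27}
$$
Again by (26), $V_e$ is a linear combination of the weights other than $w_e$, with nonnegative deterministic coefficients whose sum is at most $C$.

### Step 3. Conclusion

Suppose that $(\mathrm M_\theta)$ fails, and let $A>0$ be arbitrary. Enumerate the edges of $\bigcup_{r\ge r_0}E_r$. By (3) and the second Borel–Cantelli lemma, there is a.s. a first edge $e^*$ in the list whose weight exceeds $A\Lambda(r)$, where $r$ is the scale with $e^*\in E_r$.

Conditionally on $e^*=e$, each earlier weight is conditioned to be at most a threshold. Every other weight apart from $w_e$ keeps its law. So all weights other than $w_e$ have conditional mean at most $\mathbb EW$. Hence $\mathbb EV_{e^*}\le C\,\mathbb EW$, uniformly in $A$.

On $\Omega_0$, (27) gives $A<C_3(1+V_{e^*})$. By Markov's inequality and Step 1, $\mathbb P(\Omega_0)\le C/A$. Letting $A\to\infty$ contradicts $\mathbb P(\Omega_0)>0$.

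So $(\mathrm M_\theta)$ holds. Together with Theorem 2(a), this proves Theorem 1. ∎
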